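\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=violet]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Quantum Queries, Secret Sharing, and the Limits of\\ Spectrum Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
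We determine the exponent in the quantum query complexity of approximating the spectrum of a graph. Given degree and neighbor queries to an unweighted graph, the task is to estimate the eigenvalue distribution of its normalized adjacency matrix to error $\e$ in Wasserstein-1 distance. Classically this takes $2^{\Theta(1/\e)}$ queries. The best quantum bounds, due to Li, Liao and Yang [2026], were $\tilde O(\e^{-3})$ and $\tilde\Omega(\e^{-4/3})$. We improve both and show that the answer is $\e^{-2+o(1)}$.

Our algorithm makes $O(\e^{-2}\log^{5/2}(1/\e))$ queries on every graph, whatever its size, its degrees and the order of its adjacency lists. Our lower bound is $\Omega(\e^{-2+\eta})$ for every $\eta>0$, and it holds on $6$-regular simple graphs. It rests on a secret sharing scheme, built from holomorphic sections over a hyperbolic surface, that hides a bit in the position of a large cluster of eigenvalues. The same construction shows that no quantum algorithm with $\mathrm{poly}(1/\e)$ queries approximates the spectrum in Kolmogorov distance.
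\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices whose normalized adjacency matrix has eigenvalues $\lambda_1\le\dots\le\lambda_n$. The \emph{spectral density} $p_G$ is the uniform distribution on these eigenvalues. In \emph{spectral density estimation} we must output a distribution $\hat p$ with
\begin{equation}\label{eq:goal}
W_1(\hat p,p_G)\le\e,
\end{equation}
where $W_1$ is the Wasserstein-1 distance. This amounts to listing all $n$ eigenvalues with average error $\e$. The same object is called the density of states in physics, and it is used in network science to summarize graphs that are too large to diagonalize.

\subsection{Spectral Density Estimation with Local Queries}

Cohen-Steiner, Kong, Sohler and Valiant \cite{CKSV18} showed that \eqref{eq:goal} can be achieved with $2^{O(1/\e)}$ random walk steps, a number that does not depend on $n$. Their method estimates moments and then applies a bound of Kong and Valiant \cite{KV17}. If a linear dependence on $n$ is acceptable, the dependence on $1/\e$ becomes polynomial \cite{BKM22,JKMSS24}.

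Jin, Musco, Sidford and Singh \cite{JMSS23} asked whether the exponential cost is needed. They proved that it is for weighted graphs explored by walks from random starting points, and they left open the cases of unweighted graphs and of adaptive algorithms. Peng, Wang, Yang and Yang \cite{PWYY26} gave a $2^{\Omega(\e^{-1/6})}$ bound for non-adaptive walks on unweighted graphs. Li, Liao and Yang \cite{LLY26} then proved a $2^{\Omega(1/\e)}$ bound for adaptive queries to unweighted graphs. So the classical complexity is $2^{\Theta(1/\e)}$.

The situation changes when the graph can be queried in superposition. Quantum algorithms for densities of states have been studied for some time (see, e.g., \cite{Ral20}), as has the query complexity of entries and traces of matrix functions \cite{MS24,JLSWZ26}. For graphs, \cite{LLY26} showed that $\tilde O(\e^{-3})$ quantum queries suffice and that $\tilde\Omega(\e^{-4/3})$ are necessary. Thus there is an exponential quantum speedup for this problem, but its size was not known.

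\begin{question}\label{q:main}
For which exponent $a$ does spectral density estimation take $\e^{-a+o(1)}$ quantum queries?
\end{question}

\subsection{Our Contributions}

We show that $a=2$. We work in the access model of \cite{LLY26}, which is recalled in Section~\ref{sec:prelim}. Our first result is an algorithm.

\begin{restatable}{theorem}{thmupper}\label{thm:upper}
For every $n$ and $\e\in(0,1/2)$, there is a quantum algorithm that makes $O(\e^{-2}\log^{5/2}(1/\e))$ degree and neighbor queries to a simple graph $G$ on $n$ vertices and, with probability at least $2/3$, outputs $\hat p$ with $W_1(\hat p,p_G)\le\e$.
\end{restatable}

The difficulty lies in vertices of large degree. After a quantum walk moves from a vertex to its $i$th neighbor, it must erase $i$. With unordered lists, the natural way to do this is a search costing $\sqrt d$ queries at degree $d$, and index erasure is hard in general \cite{AMRR11}. We use the fact that eigenvectors whose eigenvalues are far from zero have little weight on such vertices. Quantitatively, the normalized adjacency matrix $A$ and the degree matrix $D$ satisfy $\tr(ADA)\le n$. We construct a solution to the dual adversary program of \cite{LMRSS11} in which every factor of $D$ appears between two factors of $A$. It lets us read about $1/\e$ Fourier moments at once, in the manner of Jordan's gradient algorithm \cite{Jor05} and multidimensional amplitude estimation \cite{vA21}. The spectrum is then recovered by weighted moment matching, similar in spirit to \cite{MMRS25}.

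Our second result shows that the exponent cannot be improved, even when degrees are bounded.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
For every $\eta>0$ there is $c_\eta>0$ such that the following holds for all sufficiently small $\e$. There is an $n\le\e^{-O_\eta(1)}$ such that any quantum algorithm that achieves $W_1(\hat p,p_G)\le\e$ with probability at least $2/3$ on all simple $6$-regular graphs on $n$ vertices makes at least $c_\eta\,\e^{-2+\eta}$ degree, neighbor and pair queries.
\end{restatable}

The plan is to split an interval into about $1/\e$ windows and to store one bit in each. The bit decides whether the eigenvalues in its window move by about $\e$, and learning it should cost about $1/\e$ queries. The obvious candidates for such a bit are a parity or a small bias, and they do not work. Changing one edge of a bounded-degree graph is a perturbation of bounded rank, so it moves only $O(1)$ eigenvalues past any threshold. To move a whole cluster, the inputs for the two values of the bit must differ in a large fraction of their entries.

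We therefore use secret sharing. We construct contractions $P,Q$ and random vectors of bounded shares $s$ such that
\[
P\diag(s)\,Q=b\,\delta\,I ,
\]
where $b\in\{0,1\}$ is the secret. The identity matrix has dimension at least a $\delta^{o(1)}$ fraction of the number of shares, and learning $b$ takes $\delta^{-1+o(1)}$ quantum queries. The random part of $s$ must be orthogonal to every entrywise product of a row of $P$ and a column of $Q$, so these products must span a small space. Algebraic geometry codes have this property, and they were used for multiplicative secret sharing by Chen and Cramer \cite{CC06}. The link between bounded shares and polynomial degree appears in \cite{BIVW16}. What we need in addition is a sharp quantitative form of privacy over $\C$. We obtain it from line bundles whose degree is just above the Riemann--Roch threshold, where the required inequality comes from the bottom of the spectrum of the hyperbolic plane.

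The construction also shows that the choice of metric matters. The Kolmogorov distance between two distributions is the largest difference between their distribution functions. It is the relevant error measure when one wants to count eigenvalues in intervals.

\begin{restatable}{theorem}{thmkol}\label{thm:kol}
For every constant $a>0$, estimating the spectral density of a simple $6$-regular graph to Kolmogorov distance $\e$, with probability at least $2/3$, requires $\Omega_a(\e^{-a})$ quantum queries.
\end{restatable}

\subsection{Open Problems and Outlook}

Theorem~\ref{thm:upper} bounds queries only. It goes through a general state conversion theorem, and we do not claim a comparable bound on the number of gates. A gate-efficient version for graphs of unbounded degree would be valuable.

Theorem~\ref{thm:lower} loses a factor $\e^{o(1)}$ because we take tensor powers of a fixed gadget. Working directly with one large surface might reduce the loss to logarithmic factors. It might also give hard instances with fewer vertices, since the exponent in our bound on $n$ grows quickly as $\eta\to0$.

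\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation and states the results that we use. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. Section~\ref{sec:share} constructs the secret sharing scheme. Section~\ref{sec:lower} turns the scheme into graphs and proves Theorems~\ref{thm:lower} and~\ref{thm:kol}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{General notation.} We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. Inner products are conjugate-linear in the first argument, and $\langle X,Y\rangle=\tr(X^*Y)$ for matrices. A contraction is a matrix of norm at most $1$. The restriction of a vector $c$ to an index set $J$ is $c_J$. The letter $C$ denotes absolute constants that may change from line to line, and $\polylog w$ denotes a quantity that is at most $C(\log w)^C$.

\paragraph{Graphs and graph spectra.} Graphs are simple and have vertex set $[n]$. With degrees $d_v$ and $D=\diag(d_v)$, the normalized adjacency matrix has entries $A(u,v)=1/\sqrt{d_ud_v}$ for $u\sim v$ and zero otherwise. We have $\tr A=0$ and
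\begin{equation}\label{eq:ada}
\tr(A^2)\le\tr(ADA)=\sum_v\sum_{u\sim v}\frac1{d_v}\le n .
\end{equation}
For a unitary $U$, we let $\mu(U)$ be the spectral density of $\re U=(U+U^*)/2$.

\paragraph{Wasserstein distance.} We use the dual form $W_1(p,p')=\sup_F\int F\rd(p-p')$, where $F$ ranges over $1$-Lipschitz functions. We write $\Phi_*p$ for the image of $p$ under a map $\Phi$.

\paragraph{Access model.} The algorithm knows $n$. It has the reversible oracles for three functions: the degree $v\mapsto d_v$, the neighbor function that maps $(v,i)$ to the $i$th neighbor of $v$, and the pair function $(u,v)\mapsto\mathbf 1[u\sim v]$. Each adjacency list has an arbitrary fixed order. As in \cite{LLY26}, we count oracle calls and allow any computation between them. We use two general theorems about queries to strings over a finite alphabet.

\begin{fact}[State conversion \cite{LMRSS11}]\label{fact:conv}
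Let $x$ range over a finite set of strings, and let $\tau_x$ be unit vectors. Suppose that there are vectors $a_{x,q},b_{x,q}$, indexed by strings $x$ and positions $q$, such that for all $x,y$,
\[
1-\langle\tau_x,\tau_y\rangle=\sum_{q:\,x_q\ne y_q}\langle a_{x,q},b_{y,q}\rangle,\qquad \sum_q\|a_{x,q}\|^2\le L,\qquad\sum_q\|b_{y,q}\|^2\le L .
\]
Then $O(L+1)$ queries to $x$ suffice to prepare $\tau_x$, together with a fixed ancilla, to within distance $1/100$.
\end{fact}

Only finitely many vectors occur here, so they may be taken in any Hilbert space.

\begin{fact}[Direct product theorem {\cite[Theorem 1.1]{LR13}} with parameter $9/10$]\label{fact:dpt}
Let $\mathsf F$ be a partial function on strings, with quantum query complexity $\mathsf Q$ at error $1/4$. Computing $\mathsf F$ on all of $K$ given inputs, with worst-case success probability at least $(9/10)^{K/2}$, takes $\Omega(K\mathsf Q)$ queries.
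\end{fact}

\paragraph{Hyperbolic surfaces.} All surfaces have curvature $-1$. A disc of radius $R$ in the hyperbolic plane $\mathbb H^2$ has area $2\pi(\cosh R-1)$, and a closed surface of genus $g$ has area $4\pi(g-1)$. Closed surfaces of arbitrarily large injectivity radius exist, because surface groups are residually finite \cite{Hem72}.

\begin{fact}[See \cite{GH78}]\label{fact:rr}
A closed oriented hyperbolic surface of genus $g$ has a holomorphic line bundle $\mathcal L$ of every degree $d$. The space $H^0(\mathcal L)$ of holomorphic sections has dimension at least $d-g+1$, and a nonzero section has at most $d$ zeros. There is a Hermitian metric on $\mathcal L$ of constant curvature. In the induced metric, every section $F\in H^0(\mathcal L^{\otimes2})$ has the local form
\[
|F|=|f(z)|\,(1-|z|^2)^{\sigma},\qquad\sigma=\frac d{g-1},
\]
where $z$ is a Poincar\'e disc coordinate and $f$ is holomorphic. In particular $\Delta\log|F|=-\sigma$ away from the zeros of $F$.
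\end{fact}

\begin{fact}\label{fact:fk}
Let $\Omega\subset\mathbb H^2$ be a bounded open set whose area is at most that of a disc of radius $R$. Then $\int|\nabla\psi|^2\ge(\frac14+\frac4{R^2})\int\psi^2$ for all $\psi\in H^1_0(\Omega)$.
\end{fact}

Indeed, the Faber--Krahn inequality \cite{Cha84} reduces this to the disc. There the positive radial function $u(r)=(r/\sinh r)^{1/2}(1-r^2/R^2)$ satisfies
\[
-\Delta u=\frac4{R^2}\Big(\frac r{\sinh r}\Big)^{1/2}+\Big(\frac14+\frac1{4r^2}-\frac1{4\sinh^2r}\Big)u\ \ge\ \Big(\frac14+\frac4{R^2}\Big)u,
\]
and Barta's inequality \cite{Cha84} gives the claim.

\section{An Algorithm for Graphs of Any Degree}\label{sec:upper}

We first encode a graph as a string in which all adjacency lists have the same length.

\begin{definition}\label{def:string}
The string $x$ of a graph has positions $q=(v,t)\in[n]\times[n!]$. If $v$ is isolated, then $x_q=\bot$. Otherwise $x_q=(u,d_u,d_v)$, where $u$ is neighbor number $\lceil t\,d_v/n!\rceil$ of $v$. We write $A_x$, $D_x$ and $p_x$ for the normalized adjacency matrix, the degree matrix and the spectral density of the graph.
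\end{definition}

A query to $x$ costs $O(1)$ degree and neighbor queries. The next lemma expresses the difference of two graphs through the positions where their strings differ. Only one of the two factors depends on the size of the degrees.

\begin{lemma}\label{lem:factor}
There are real matrices $L_{x,q}$ and $M_{x,q}$ with $n$ columns such that, for all $x$ and $y$,
\[
A_x-A_y=\sum_{q:\,x_q\ne y_q}L_{x,q}^\top M_{y,q},\qquad \sum_qL_{x,q}^\top L_{x,q}\preceq2(I+D_x),\qquad\sum_q\|M_{y,q}\|_F^2\le4n .
\]
\end{lemma}

\begin{proof}
Call an edge \emph{shared} if it is present in both graphs and each of its endpoints has the same degree in both. The matrices $A_x$ and $A_y$ agree on shared edges. Let $R_{xy}$ be $A_x$ with the entries of shared edges set to zero. Then $A_x-A_y=R_{xy}-R_{yx}^\top$.

Let $S_y(v)$ be the set of symbols other than $\bot$ that occur at the positions $(v,t)$ of $y$. If $x_{(v,t)}=(u,d_u,d_v)$, then the edge $uv$ is shared exactly when this symbol lies in $S_y(v)$. Take orthonormal vectors $e_\varsigma$, one for each symbol $\varsigma$, and one more vector $e_*$. Fix a positive weight $\pi(\varsigma)$ for each symbol. For $q=(v,t)$ define
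\begin{align*}
E_{x,q}\,\xi&=(n!)^{-1/2}\sqrt{d_v/d_u}\;\xi(u)\,\big(e_*+\pi(x_q)^{-1}e_{x_q}\big)&&\text{if }x_q=(u,d_u,d_v),\\
H_{y,q}\,\psi&=(n!)^{-1/2}\,\psi(v)\Big(e_*-\sum_{\varsigma\in S_y(v)}\pi(\varsigma)e_\varsigma\Big),
\end{align*}
and put $E_{x,q}=0$ if $x_q=\bot$. The inner product of the two vectors in parentheses is $\mathbf 1[x_q\notin S_y(v)]$, which vanishes when $x_q=y_q$. Each neighbor of $v$ occupies a $1/d_v$ fraction of the values of $t$. Hence
\[
R_{xy}=\sum_{q:\,x_q\ne y_q}E_{x,q}^\top H_{y,q}.
\]

The matrices $\sum_qE_{x,q}^\top E_{x,q}$ and $\sum_qH_{y,q}^\top H_{y,q}$ are diagonal. Their entries at $u$ and at $v$, respectively, are
\[
\sum_{v\sim u}\frac{1+\pi(u,d_u,d_v)^{-2}}{d_u}\qquad\text{and}\qquad1+\sum_{u\sim v}\pi(u,d_u,d_v)^2 .
\]
We use two choices of weights. For $\pi(u,d_u,d_v)=d_u^{-1/2}$, the first matrix is at most $I+D_x$ and the second has trace at most $2n$. Call the resulting maps $E,H$. For $\pi\equiv1$, the first matrix is at most $2I$ and the second equals $I+D_y$. Call these maps $E',H'$. Since $R_{yx}^\top=\sum_{q:\,x_q\neq y_q}H_{x,q}'^\top E'_{y,q}$, the lemma holds with
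\[
L_{x,q}=\begin{pmatrix}E_{x,q}\\H'_{x,q}\end{pmatrix},\qquad M_{y,q}=\begin{pmatrix}H_{y,q}\\-E'_{y,q}\end{pmatrix}.\qedhere
\]
\end{proof}

Fix $N\ge2$. For a distribution $p$ on $[-1,1]$, define $f(p)\in\C^N$ by
\[
f_j(p)=\frac1j\int\lambda\,e^{ij\lambda}\rd p(\lambda),\qquad j=1,\dots,N.
\]
The factor $\lambda$ is what will allow us to apply \eqref{eq:ada}.

\begin{lemma}\label{lem:moments}
Let $Z\ge1$. With $O(Z\sqrt{N\log N})$ queries to $x$, one can sample a vector whose law is within total variation distance $1/100$ of the law of $f(p_x)+\nu$. Here the $2N$ real coordinates of $\nu$ are independent centered Gaussians of variance $1/(4Z^2)$.
\end{lemma}

\begin{proof}
Let $z\in\C^N$ have independent centered Gaussian real coordinates of variance $Z^2$, and let $\Gamma$ be its density. Since $\tr A_x=0$,
\[
\theta_z(x):=\re\sum_jz_jf_j(p_x)=\frac1n\re\tr\big(A_xk_z(A_x)\big),\qquad\text{where }k_z(\lambda)=\sum_{j=1}^Nz_j\frac{e^{ij\lambda}-1}j .
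\]
Let $\tau_x\in L^2(\R^{2N})$ be the state $z\mapsto\Gamma(z)^{1/2}e^{i\theta_z(x)}$. The phase is linear in $z$. So measuring $\tau_x$ in the Fourier basis gives the real and imaginary parts of $f(p_x)$, up to known signs, plus independent Gaussians of variance $1/(4Z^2)$. It remains to prepare $\tau_x$ using Fact~\ref{fact:conv}.

We have
\[
\tr\big(A_xk_z(A_x)\big)-\tr\big(A_yk_z(A_y)\big)=\tr\big(k_z(A_x)(A_x-A_y)\big)+\tr\big((k_z(A_x)-k_z(A_y))A_y\big).
\]
By Duhamel's formula,
\[
k_z(A_x)-k_z(A_y)=i\int_0^Ne^{isA_x}(A_x-A_y)\,g_{z,s}(A_y)\rd s,\qquad g_{z,s}(\lambda)=\sum_{s<j\le N}\frac{z_j}je^{i(j-s)\lambda}.
\]
In the first trace we substitute Lemma~\ref{lem:factor}. In the second we substitute its transposed form $A_x-A_y=-\sum_{q:\,x_q\ne y_q}M_{x,q}^\top L_{y,q}$. This gives
\begin{multline}\label{eq:theta}
\theta_z(x)-\theta_z(y)=\frac1n\re\sum_{q:\,x_q\ne y_q}\Big(\big\langle L_{x,q}k_z(A_x)^*,\,M_{y,q}\big\rangle\\
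-i\int_0^N\big\langle M_{x,q}e^{-isA_x},\,L_{y,q}\,g_{z,s}(A_y)A_y\big\rangle\rd s\Big).
\end{multline}

We bound the four families of matrices in \eqref{eq:theta}. If a random function $h$ satisfies $\E|h(\lambda)|^2\le B\lambda^2$ for all $\lambda$, then Lemma~\ref{lem:factor} and \eqref{eq:ada} give
\[
\E\sum_q\|L_{x,q}h(A_x)\|_F^2\le2B\tr\big((I+D_x)A_x^2\big)\le4Bn .
\]
By independence of the $z_j$, we have $\E|k_z(\lambda)|^2\le2Z^2N\lambda^2$ and $\E|g_{z,s}(\lambda)|^2=2Z^2\sum_{s<j\le N}j^{-2}$. The integral of the last expression over $s$ is at most $2Z^2(1+\ln N)$. So, after dividing by $n$ and summing over $q$, the expected squared norms are at most
\begin{itemize}
\item $8Z^2N$ and $4$ for the two sides of the first inner product;
\item $4N$ and $8Z^2(1+\ln N)$ for the two sides of the second, integrated over $s$.
\end{itemize}
Rescale the two sides of each inner product by reciprocal constants so that their bounds are equal. The real part of a complex inner product is a real inner product. We obtain real vectors $a_{x,q}(z),b_{y,q}(z)$ with
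\[
\theta_z(x)-\theta_z(y)=\sum_{q:\,x_q\ne y_q}\langle a_{x,q}(z),b_{y,q}(z)\rangle,
\]
such that $\E\sum_q\|a_{x,q}(z)\|^2$ and $\E\sum_q\|b_{y,q}(z)\|^2$ are both $O(Z\sqrt{N\log N})$. Finally,
\[
1-\langle\tau_x,\tau_y\rangle=i\int_0^1\E\Big[\big(\theta_z(x)-\theta_z(y)\big)e^{-is\theta_z(x)}e^{is\theta_z(y)}\Big]\rd s .
\]
Thus Fact~\ref{fact:conv} applies to the square-integrable functions $(z,s)\mapsto e^{is\theta_z(x)}a_{x,q}(z)$ and $(z,s)\mapsto ie^{is\theta_z(y)}b_{y,q}(z)$.
\end{proof}

We next show that these moments determine the spectrum. For $f\in\C^N$ put
\[
G_f(t)=2\re\sum_{j=1}^N\Big(1-\frac j{N+1}\Big)\frac{e^{-ijt}}i f_j,\qquad\|f\|_*=\int_{-\pi}^\pi\frac{|G_f(t)|}{\max(|t|,1/N)}\rd t .
\]

\begin{lemma}\label{lem:recover}
If $p$ and $p'$ are distributions on $[-1,1]$ with mean zero, then
\[
W_1(p,p')\le\|f(p)-f(p')\|_*+O(\log N/N).
\]
\end{lemma}

\begin{proof}
Let $F$ be $1$-Lipschitz with $F(0)=0$. Let $k$ be the continuous $2\pi$-periodic function that equals $F(\lambda)/\lambda$ for $1/N\le|\lambda|\le1$ and is linear on $[-1/N,1/N]$ and on $[1,2\pi-1]$. Then $|k|\le1$, and $|k'(t)|\le2/\max(|t|,1/N)$ almost everywhere on $[-\pi,\pi]$. Also $|\lambda k(\lambda)-F(\lambda)|\le2/N$ on $[-1,1]$.

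For $\lambda\in[-1,1]$ and any $s$, we have $|\lambda|\,|k(\lambda)-k(\lambda-s)|\le4|s|$. If $|s|\le|\lambda|/2$ this follows from the bound on $k'$, and otherwise it follows from $|k|\le1$. Let $k_N$ be the $N$th Fej\'er mean of $k$. The Fej\'er kernel has first absolute moment $O(\log N/N)$, so $|\lambda k_N(\lambda)-F(\lambda)|=O(\log N/N)$ on $[-1,1]$.

Now expand $k_N$ in its Fourier series. The constant term does not contribute to $\int\lambda k_N\rd(p-p')$, since both means are zero. For $j\ne0$, the $j$th Fourier coefficient of $k$ is $\frac1{2\pi ij}\int_{-\pi}^{\pi} k'(t)e^{-ijt}\rd t$. Therefore
\[
\int\lambda k_N(\lambda)\rd(p-p')=\frac1{2\pi}\int_{-\pi}^\pi k'(t)\,G_{f(p)-f(p')}(t)\rd t\le\|f(p)-f(p')\|_* .\qedhere
\]
\end{proof}

\thmupper*
\begin{proof}
Apply Lemma~\ref{lem:moments} with $Z=N^{3/2}$, and call the sample $\hat f$. Output the spectral density $\hat p$ of an $n$-vertex graph that minimizes $\|f(\hat p)-\hat f\|_*$.

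Suppose first that $\hat f=f(p_G)+\nu$ exactly. For each $t$ we have $\E\,G_\nu(t)^2\le2N/Z^2=2/N^2$, so $\E\|\nu\|_*=O(\log N/N)$. By Markov's inequality, $\|\nu\|_*=O(\log N/N)$ with probability at least $9/10$. By minimality, $\|f(\hat p)-f(p_G)\|_*\le2\|\nu\|_*$. Lemma~\ref{lem:recover} then gives $W_1(\hat p,p_G)=O(\log N/N)$. The sampling error lowers the success probability by at most $1/100$. Taking $N=\lceil C\e^{-1}\log(1/\e)\rceil$ gives error at most $\e$ with $O(N^2\sqrt{\log N})$ queries.
\end{proof}

\section{Hiding a Bit in a Large Subspace}\label{sec:share}

We start with a code of nearly constant rate. All entrywise products of its codewords lie in a second code, whose words cannot be concentrated on a small set.

\begin{lemma}\label{lem:code}
For every integer $w\ge3$ there are an integer $m$ and subspaces $V,\mathcal C\subseteq\C^m$ such that:
\begin{enumerate}
\item[(a)] $\dim V\ge m/\polylog w$;
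\item[(b)] the entrywise product of any two vectors in $V$ lies in $\mathcal C$;
\item[(c)] for all $c\in\mathcal C$ and $J\subseteq[m]$ with $|J|\le w$, we have $\|c_J\|_1\le\polylog w\cdot\sqrt{|J|}\,\|c_{J^c}\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R=\ln w+4$ and $\gamma=1/R^2$. Let $X$ be a closed oriented hyperbolic surface of injectivity radius at least $7w$. Comparing areas shows that its genus satisfies $g-1\ge1/\gamma$. Let $\mathcal L$ have degree $d=\lceil(1+\gamma)(g-1)\rceil$, so that $\sigma\le1+2\gamma$ in Fact~\ref{fact:rr}.

Let $h=c_0\gamma^2$, where $c_0\le1/2$ is a small absolute constant fixed below. Let $z_1,\dots,z_m$ be a maximal $h$-separated subset of $X$. Then $m=\Theta(g/h^2)$ and $m>d$. Choose a unit vector in the fiber of $\mathcal L$ at each $z_i$. This lets us evaluate sections of $\mathcal L$ and $\mathcal L^{\otimes2}$ at the $z_i$. Let $V$ and $\mathcal C$ be the spaces of evaluation vectors of $H^0(\mathcal L)$ and $H^0(\mathcal L^{\otimes2})$. Then (b) holds. Evaluation is injective on $H^0(\mathcal L)$ because $m>d$. So $\dim V\ge\gamma(g-1)=\Omega(\gamma^5m)$, which is (a).

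For (c), let $c$ come from a nonzero section $F$, and put $\varphi=|F|$, so that $|c_i|=\varphi(z_i)$. Assume $J\neq\emptyset$, and let $\varrho(x)$ be the distance from $x$ to $\{z_i:i\in J\}$.

\emph{Step 1: the mass near $J$ is controlled by a surrounding layer.} We show that
\begin{equation}\label{eq:layer}
\int_{\varrho\le2}\varphi\le\frac4{\gamma^2}\int_{2\le\varrho\le3}\varphi .
\end{equation}
Let $\chi$ equal $1$ where $\varrho\le2$, equal $3-\varrho$ where $2\le\varrho\le3$, and vanish elsewhere. Put $\psi=\sqrt\varphi$. Away from the zeros of $F$, the equation $\Delta\log\varphi=-\sigma$ reads $\Delta\varphi=4|\nabla\psi|^2-\sigma\psi^2$. Multiply by $\chi^2$ and integrate by parts. The finitely many zeros give no boundary terms, because $\varphi$ is Lipschitz, and $|\nabla\psi|^2$ is integrable near them. We get
\[
4\int\big(\chi^2|\nabla\psi|^2+\chi\psi\,\nabla\chi\cdot\nabla\psi\big)=\sigma\int\chi^2\psi^2 .
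\]
The integrand on the left equals $|\nabla(\chi\psi)|^2-\psi\nabla\chi\cdot\nabla(\chi\psi)$. So, with $L^2(X)$ norms,
\begin{equation}\label{eq:energy}
4\|\nabla(\chi\psi)\|^2\le\sigma\|\chi\psi\|^2+4\|\psi\nabla\chi\|\,\|\nabla(\chi\psi)\| .
\end{equation}
The set $\{\varrho<3\}$ is a union of at most $w$ discs of radius $3$. Each of its components has diameter at most $6w$, so it is isometric to a subset of $\mathbb H^2$. Its area is at most that of a disc of radius $R$. Fact~\ref{fact:fk}, applied to each component, gives
\[
(1+4\gamma)\|\chi\psi\|^2\le4\|\nabla(\chi\psi)\|^2 .
\]
Since $1-\sigma/(1+4\gamma)\ge\gamma$, substituting this in \eqref{eq:energy} yields $\gamma\|\nabla(\chi\psi)\|\le\|\psi\nabla\chi\|$. Hence $\|\chi\psi\|\le(2/\gamma)\|\psi\nabla\chi\|$, which implies \eqref{eq:layer}.

\emph{Step 2: passing to the sample points.} Apply Cauchy's estimates to the local form in Fact~\ref{fact:rr}, with the coordinate centered at $x$. They give $\varphi(x)+|\nabla\varphi(x)|\le C\int_{B(x,1/2)}\varphi$ almost everywhere. Consequently,
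\begin{equation}\label{eq:local}
\varphi(x)\le C\int_{B(x,1)}\varphi,\qquad\text{and}\qquad\varphi(x)\le\varphi(y)+Ch\int_{B(x,1)}\varphi\quad\text{for }y\in B(x,h).
\end{equation}
Let $\mathcal I=\int_Xe^{-\varrho}\varphi$. By \eqref{eq:layer}, $\mathcal I\le C\gamma^{-2}\int_{\varrho\ge2}e^{-\varrho}\varphi$. Every point with $\varrho\ge2$ is within distance $h$ of some $z_i$ with $i\notin J$. The weight $e^{-\varrho}$ changes by a bounded factor over a unit distance. So \eqref{eq:local} gives
\[
\int_{\varrho\ge2}e^{-\varrho}\varphi\le Ch^2\sum_{i\notin J}e^{-\varrho(z_i)}|c_i|+Ch\,\mathcal I .
\]
A ball of radius $r\ge 1$ contains $O(e^r/h^2)$ sample points, so $\sum_ie^{-2\varrho(z_i)}\le C|J|/h^2$. By the Cauchy--Schwarz inequality,
\[
\mathcal I\le C\gamma^{-2}h\big(\sqrt{|J|}\,\|c_{J^c}\|+\mathcal I\big).
\]
Choose $c_0$ so that $C\gamma^{-2}h\le1/2$. Then $\mathcal I\le\sqrt{|J|}\,\|c_{J^c}\|$. Finally, a unit ball contains $O(h^{-2})$ sample points, so the first part of \eqref{eq:local} gives $\|c_J\|_1\le Ch^{-2}\mathcal I$. As $h^{-2}=O(R^8)$, this proves (c).
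\end{proof}

The code gives the basic gadget. It consists of a direction $u$ that carries the secret and a space $S$ of masks that can imitate $u$ cheaply on any small set.

\begin{lemma}\label{lem:gadget}
For every integer $w\ge3$ there are integers $r\le m$, contractions $P\in\C^{r\times m}$ and $Q\in\C^{m\times r}$, a vector $u\in\{\pm1\}^m$, a subspace $S\subseteq\C^m$, and numbers $0<\beta\le1\le\kappa$ such that:
\begin{enumerate}
\item[(a)] $m/r$, $1/\beta$ and $\kappa$ are at most $\polylog w$;
\item[(b)] $P\diag(u)Q=\beta I$, and $P\diag(y)Q=0$ for all $y\in S$;
\item[(c)] for every $J\subseteq[m]$ with $|J|\le w$, some $y\in S$ has $y_J=u_J$ and $\|y\|^2\le\kappa|J|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $V$ and $\mathcal C$ from Lemma~\ref{lem:code}, and write $\dim V=\rho_0m$. Let $B$ be a matrix whose rows are an orthonormal basis of $V$, and let $b_1,\dots,b_m$ be its columns. For uniformly random signs $u$,
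\[
\E\|B\diag(u)B^\top\|_F^2=\sum_i\|b_i\|^4\ge\rho_0^2m .
\]
Fix signs that attain this bound. The contraction $B\diag(u)B^\top$ has $\rho_0m$ singular values, and so $r\ge\rho_0^2m/2$ of them are at least $\beta:=\sqrt{\rho_0/2}$. Let $\Lambda_0$ be the diagonal matrix of these values, and let the columns of $Y_1$ and $Y_2$ be their left and right singular vectors. Put $P=\beta\Lambda_0^{-1}Y_1^*B$ and $Q=B^\top Y_2$. These are contractions, and $P\diag(u)Q=\beta I$.

Let $S=\{y:\sum_iy_ic_i=0\text{ for all }c\in\mathcal C\}$. The rows of $P$ and the columns of $Q$ lie in $V$. So Lemma~\ref{lem:code}(b) gives $P\diag(y)Q=0$ for $y\in S$.

By Lemma~\ref{lem:code}(c), the map $c_{J^c}\mapsto-\sum_{i\in J}u_ic_i$ is a well-defined linear functional on $\{c_{J^c}:c\in\mathcal C\}$, of norm at most $\polylog w\cdot\sqrt{|J|}$. Write it as $c_{J^c}\mapsto\sum_{i\notin J}y_ic_i$, with $\|y_{J^c}\|$ equal to its norm. Setting $y_J=u_J$ proves (c).
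\end{proof}

We now fix $w$ and this gadget, and we share the secret recursively through $t$ levels.

\begin{definition}\label{def:scheme}
Let $\zeta=(y_a)$ be a family of vectors in $S$, indexed by the words $a$ over $[m]$ of length $|a|<t$. Put $\|\zeta\|^2=\sum_a\|y_a\|^2$ and
\[
\Xi_t(\zeta)=\sum_ae_a\otimes y_a\otimes u^{\otimes(t-1-|a|)}\in\C^{[m]^t},
\]
where $e_a$ is the standard basis vector of $\C^{[m]^{|a|}}$ indexed by $a$. The \emph{sharing} of $v\in\R$ is $s(v)=v\,u^{\otimes t}+\Xi_t(\zeta)$, where $\zeta$ is a standard Gaussian in the underlying real Euclidean space.
\end{definition}

By Lemma~\ref{lem:gadget}(b), each term of $\Xi_t(\zeta)$ is annihilated in one tensor factor. Hence, for every $\zeta$,
\begin{equation}\label{eq:scalar}
P^{\otimes t}\diag(s(v))\,Q^{\otimes t}=v\beta^tI .
\end{equation}

\begin{lemma}\label{lem:mask}
Let $\Lambda=3\kappa+2$. For every $J\subseteq[m]^t$ with $|J|<w^t$, there is a family $h$ with $\Xi_t(h)_J=(u^{\otimes t})_J$ and $\|h\|^2\le\Lambda^t|J|$.
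\end{lemma}

\begin{proof}
We use induction on $t$. For $t=0$ the set $J$ is empty. For $t\ge1$, let $J_i=\{a:(i,a)\in J\}$ and $J_0^*=\{i:|J_i|\ge w^{t-1}\}$. Then $|J_0^*|\le|J|/w^{t-1}<w$. For the empty word, take the vector $y$ that Lemma~\ref{lem:gadget}(c) gives for $J_0^*$.

On the block with first coordinate $i$, it remains to match $(u_i-y_i)u^{\otimes(t-1)}$ on $J_i$, using the words that begin with $i$. For $i\in J_0^*$ this vector is zero. For the other $i$, use $u_i-y_i$ times the family given by induction for $J_i$. Then
\[
\|h\|^2\le\kappa|J_0^*|+\Lambda^{t-1}\sum_{i\notin J_0^*}(2+2|y_i|^2)|J_i|\le\kappa|J|+\Lambda^{t-1}\big(2|J|+2\kappa|J_0^*|w^{t-1}\big)\le\Lambda^t|J| .\qedhere
\]
\end{proof}

To obtain a finite query problem, we store each share as an approximate rotation.

\begin{definition}\label{def:F}
For $|s|\le1$ let
\[
W(s)=\begin{pmatrix}s&-\sqrt{1-|s|^2}\\\sqrt{1-|s|^2}&\bar s\end{pmatrix}\in\SU(2),\qquad\text{and put}\qquad\delta=\frac{\beta^t}{100\,w^t\Lambda^{t/2}\,t^{3/2}\ln(2m)} .
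\]
Fix $0<\xi<\delta/2$ and a finite $\xi$-net $\Sigma$ of $\SU(2)$. A string $\omega\in\Sigma^{[m]^t}$ \emph{encodes} $b\in\{0,1\}$ if there is a vector $s$ with $\|s\|_\infty\le1$ such that
\[
P^{\otimes t}\diag(s)Q^{\otimes t}=b\,\delta I\qquad\text{and}\qquad\|\omega_e-W(s_e)\|\le\xi\ \text{ for all }e\in[m]^t .
\]
In this case we set $\mathsf F(\omega)=b$.
\end{definition}

No string encodes both bits. Otherwise the two vectors would be within $2\xi$ of each other entrywise, which would force $\delta\le2\xi$. So $\mathsf F$ is a partial function. We bound its complexity by an analytic form of the polynomial method \cite{BBCMW01}.

\begin{lemma}\label{lem:hard}
Computing $\mathsf F$ with error at most $1/4$ takes at least $w^t/2$ quantum queries.
\end{lemma}

\begin{proof}
Suppose that an algorithm computes $\mathsf F$ with $1\le T<w^t/2$ queries. Put
\[
B=10\,t\sqrt{\ln(2m)},\qquad v_0=\frac1{10\,w^t\Lambda^{t/2}\sqrt{t\ln(2m)}},
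\]
so that $\delta=v_0\beta^t/B$. For real $v$, form a string by rounding each $W(s(v)_e/B)$ to a nearest point of $\Sigma$, and use a fixed symbol when $|s(v)_e|>B$. Let $\phi(v)\in[0,1]$ be the probability that the algorithm outputs $1$ on this random string.

The real and imaginary parts of each entry of $\Xi_t(\zeta)$ are centered Gaussians of variance at most $t$. By a union bound, $\|s(v)\|_\infty\le B$ with probability at least $0.99$ when $|v|\le1$. On this event, \eqref{eq:scalar} shows that the string encodes $0$ if $v=0$ and encodes $1$ if $v=v_0$. Therefore
\begin{equation}\label{eq:gap}
\phi(v_0)-\phi(0)\ge0.48 .
\end{equation}

Expand the final state according to the sequence of queried positions, allowing also a null query. This writes the acceptance probability as a sum of at most $(m^t+1)^{2T}\le e^L$ terms, where $L=w^tt\ln(2m)$. Each term has modulus at most $1$ and depends only on the symbols in a fixed set $J$ with $|J|\le2T<w^t$.

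Fix one such term $g$, viewed as a function of the shares, and take $h$ from Lemma~\ref{lem:mask} for its set $J$. Then $\|h\|^2\le H:=(\Lambda w)^t$, and $s(v)$ agrees with $\Xi_t(\zeta+vh)$ on $J$. Shifting the Gaussian gives
\[
\E\,g(s(v))=\E\Big[g(\Xi_t(\zeta))\exp\big(v\re\langle h,\zeta\rangle-v^2\|h\|^2/2\big)\Big].
\]
The right side is an entire function of $v\in\C$, of modulus at most $\exp(H(\im v)^2/2)$. So $\phi$ extends to an entire function with $|\phi(v)|\le\exp(L+H(\im v)^2/2)$.

Let $Y=\sqrt{2L/H}$. We have $|\phi|\le e^{2L}$ on the strip $|\im v|\le Y$, and $|\phi|\le1$ on the real line. By the three lines theorem, $|\phi(v)|\le\exp(2L|\im v|/Y)$ on the strip. Cauchy's estimate on circles of radius $Y/(2L)\le Y$ gives $|\phi'|\le2eL/Y=e\sqrt{2LH}$ on the real line. Since $v_0=1/(10\sqrt{LH})$, we get $\phi(v_0)-\phi(0)\le e\sqrt2/10<0.39$. This contradicts \eqref{eq:gap}.
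\end{proof}

\section{Limits on Quantum Algorithms}\label{sec:lower}

We first show how to realize a short unitary circuit by an unweighted graph. The proof combines a clock construction \cite{KSV02}, quaternions of norm $3$ as in \cite{LPS86}, and a $2$-lift \cite{BL06}. A \emph{stage} on $\C^N$ is a unitary that is block diagonal with respect to a perfect matching of the coordinates, with all blocks in $\SU(2)$. Let $T_\ell$ be the Chebyshev polynomial of degree $\ell$, and define
\[
\Phi_\ell(\lambda)=T_\ell\big(\max(-1,\min(1,\sqrt3\,\lambda))\big).
\]
By Markov's inequality for polynomials, $\Phi_\ell$ is $\sqrt3\,\ell^2$-Lipschitz.

\begin{lemma}\label{lem:graph}
Let $U(\omega)$ be a product of $k$ stages on $\C^N$. Assume that the matchings do not depend on the string $\omega$, and that each block depends on at most one fixed position of $\omega$. Let $0<\xi<1/2$. Then there are $\ell=O(k\log^4(k/\xi))$, a distribution $\nu$ independent of $\omega$, unitaries $\tilde U(\omega)$ with $\|\tilde U(\omega)-U(\omega)\|\le\xi$, and simple $6$-regular graphs $G(\omega)$ on $4N\ell$ vertices such that
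\[
(\Phi_\ell)_*\,p_{G(\omega)}=\tfrac12\nu+\tfrac12\mu(\tilde U(\omega)).
\]
Each query to $G(\omega)$ can be simulated with two queries to $\omega$.
\end{lemma}

\begin{proof}
Consider the four gates
\[
g_{a,b}=\frac1{\sqrt3}\begin{pmatrix}1+ai&b\\-b&1-ai\end{pmatrix}\in\SU(2),\qquad a,b\in\{\pm1\}.
\]
They are closed under inversion. Their trace $2/\sqrt3$ is not an algebraic integer, so they have infinite order. The powers of $g_{1,1}^2$ and of $g_{1,-1}^2$ are therefore dense in two circle subgroups with different axes, and these circles generate $\SU(2)$. By the Solovay--Kitaev theorem \cite{DN06}, every element of $\SU(2)$ is within $\xi/k$ of a word of even length $O(\log^4(k/\xi))$ in the four gates. Padding with $gg^{-1}$ gives all these words the same length, which we take to be at least $4$.

Replace every block by its word. We obtain $\tilde U$ as a product of $\ell$ stages whose blocks are all among the $g_{a,b}$. Now regard each of these stages as an orthogonal matrix $O_j$ on $\R^{2N}$. Each row and column of $O_j$ has exactly three nonzero entries, equal to $\pm1/\sqrt3$. Their positions do not depend on $\omega$, and each sign depends on at most one fixed position of $\omega$.

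Let $O=\sum_{j\in\mathbb Z/\ell}e_{j+1}e_j^\top\otimes O_j$. Then $\sqrt3\,(O+O^\top)$ is a signed adjacency matrix of a fixed simple $6$-regular graph $G_0$. Let $G(\omega)$ be the corresponding $2$-lift. Its vertices are the pairs $(v,\pm1)$, and $(v,\varsigma)$ is joined to $(v',\varsigma\varsigma')$ whenever $vv'$ is an edge of $G_0$ with sign $\varsigma'$. Order its adjacency lists as in $G_0$. The answer to any graph query is determined by at most one sign, so we can compute and uncompute it with two queries to $\omega$.

Splitting functions into their even and odd parts shows that the normalized adjacency matrix of $G(\omega)$ is the direct sum of that of $G_0$ and $(\re O)/\sqrt3$. We have $\Phi_\ell((\re O)/\sqrt3)=T_\ell(\re O)=\re(O^\ell)$. The matrix $O^\ell$ is block diagonal, and each block is orthogonally similar to the real form of $\tilde U$. So $\re(O^\ell)$ has spectral density $\mu(\tilde U)$. The lemma follows with $\nu=(\Phi_\ell)_*p_{G_0}$.
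\end{proof}

We now define the hard instance. Pad $P$ and $Q$ with zeros to $m\times m$ contractions, and dilate them to unitaries $\hat P,\hat Q$ of size $2m$ that have them as upper left blocks. By changing the phase of the last row of each, we may assume $\hat P,\hat Q\in\SU(2m)$. Put
\[
\alpha=\arcsin\delta,\qquad\rho=\Big(\frac r{2m}\Big)^t,\qquad\xi=\frac{\rho\,\delta}{2400},
\]
and use this $\xi$ in Definition~\ref{def:F}.

\begin{definition}\label{def:instance}
For $\omega\in\Sigma^{[m]^t}$, define operators on $\C^{[2m]^t}\otimes\C^2$ as follows. Let $\mathcal W(\omega)$ be block diagonal, with block $\omega_e$ for $e\in[m]^t$ and block $W(0)$ for all other $e$. Let $\Pi$ project onto the coordinates $[r]^t\times\{1\}$, and put
\[
\mathcal Z=2\Pi-I,\qquad\mathcal E(\omega)=(\hat P^{\otimes t}\otimes I)\,\mathcal W(\omega)\,(\hat Q^{\otimes t}\otimes I).
\]
For $K\le1/(12\alpha)$ and $\boldsymbol\omega=(\omega^1,\dots,\omega^K)$, let $\theta_j=\pi/6+6j\alpha$ and
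\[
U(\boldsymbol\omega)=\bigoplus_{j=1}^K\big(\mathcal Z\,\mathcal E(\omega^j)^*\mathcal Z\,\mathcal E(\omega^j)\big)\otimes\diag(e^{i\theta_j},e^{-i\theta_j}).
\]
\end{definition}

The operator $U(\boldsymbol\omega)$ is a product of $O_w(t)$ stages of the kind required by Lemma~\ref{lem:graph}. Indeed, Givens elimination writes $\hat P$ and $\hat Q$ as products of $O(m^2)$ stages, and a stage tensored with an identity is again a stage. The operator $\mathcal W$ is a stage. So are $\mathcal Z\otimes I$ and the final diagonal factor, with the matching taken along the last tensor factor.

Let $G(\boldsymbol\omega)$, $\tilde U(\boldsymbol\omega)$, $\nu$ and $\ell$ be given by Lemma~\ref{lem:graph} with the above $\xi$. Since $\log(1/\xi)=O_w(t)$, we have $\ell=O_w(t^5)$.

\begin{lemma}\label{lem:spectrum}
Suppose that $\mathsf F(\omega^j)=x_j$ for all $j$. Then $\tilde U(\boldsymbol\omega)$ is within $3\xi$ in operator norm of a unitary $U_0$ for which $\mu(U_0)$ is the following distribution $\mu_x$. For each $j$, it has mass $\rho/(2K)$ at each of the two points $-\cos(\theta_j\pm2\alpha x_j)$, which coincide if $x_j=0$, and it has mass $(1-\rho)/K$ at $\cos\theta_j$. Moreover, for all $x,x'\in\{0,1\}^K$,
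\[
W_1(\mu_x,\mu_{x'})\ge\rho\,\alpha\cdot\frac{|\{j:x_j\ne x_j'\}|}K .
\]
\end{lemma}

\begin{proof}
Define $U_0$ by replacing each symbol $\omega^j_e$ with the matrix $W(s^j_e)$ that it approximates in Definition~\ref{def:F}. This changes $U$ by at most $2\xi$. After the replacement, the operator $\mathcal E$ in the $j$th summand satisfies $\Pi\mathcal E\Pi=x_j\delta\,\Pi$.

The projections $\Pi$ and $\Pi'=\mathcal E^*\Pi\mathcal E$ both have rank $r^t$, and $\Pi\Pi'\Pi=(x_j\delta)^2\Pi$. So all principal angles between their ranges equal $\pi/2-\alpha x_j$. The product of reflections $(2\Pi-I)(2\Pi'-I)$ therefore rotates $r^t$ orthogonal planes by $\pi-2\alpha x_j$ and fixes their complement. Tensoring with $\diag(e^{i\theta_j},e^{-i\theta_j})$ gives the stated distribution, because the summand has dimension $4(2m)^t$.

All the angles $\theta_j$ and $\theta_j\pm2\alpha$ lie in $[\pi/6,\pi/2)$, where the derivative of the cosine has modulus at least $1/2$. Let $F_j(\lambda)=\max(0,\alpha-|\lambda+\cos\theta_j|)$. These functions have disjoint supports, contained in the negative half-line. Every possible atom other than $-\cos\theta_j$ is at distance at least $\alpha$ from $-\cos\theta_j$. Hence $\int F_j\rd\mu_x=(1-x_j)\rho\alpha/K$. The last claim follows by testing against the $1$-Lipschitz function $\sum_j(x_j'-x_j)F_j$.
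\end{proof}

\thmlower*
\begin{proof}
Fix $w$, let $t$ be large, and take $K=\lfloor1/(12\alpha)\rfloor$. The definition of $\delta$ gives $K\ge w^t$. Suppose that an algorithm estimates spectral densities to error
\[
\e\le\e_t:=\frac{\rho\,\delta}{3000\,\ell^2}
\]
with $T$ queries. We use it to compute $x=(\mathsf F(\omega^j))_{j\le K}$ from $K$ strings in the domain of $\mathsf F$.

Run the algorithm on $G(\boldsymbol\omega)$, at a cost of $2T$ queries to the strings. Without further queries, look for a tuple $\boldsymbol\omega'$ of strings in the domain whose graph has spectral density within $\e$ of the output. Let $x'$ be the bits that it encodes. With probability at least $2/3$, such a tuple exists and the two graphs have spectral densities within $2\e$ of each other. In that case Lemma~\ref{lem:graph} and the Lipschitz bound on $\Phi_\ell$ give
\[
W_1\big(\mu(\tilde U(\boldsymbol\omega)),\mu(\tilde U(\boldsymbol\omega'))\big)\le4\sqrt3\,\ell^2\e .
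\]
By Lemma~\ref{lem:spectrum} and Weyl's inequality,
\[
W_1(\mu_x,\mu_{x'})\le7\ell^2\e+6\xi\le\rho\alpha/200 .
\]
So $x$ and $x'$ differ in at most $K/200$ places. There are at most $1.04^K$ subsets of $[K]$ of size at most $K/200$. Flip the bits of $x'$ in a uniformly random one of them. The result equals $x$ with probability at least $\frac23\cdot1.04^{-K}$, which exceeds $(9/10)^{K/2}$ for large $K$. Fact~\ref{fact:dpt} and Lemma~\ref{lem:hard} now give
\[
T=\Omega(Kw^t)=\Omega(w^{2t}).
\]

It remains to choose the parameters. By Lemma~\ref{lem:gadget}(a) and $\ell=O_w(t^5)$, we have $\e_t\ge(w\polylog w)^{-t}$ for all $t$ that are large in terms of $w$. Given $\eta$, fix $w$ so large that this $\polylog w$ factor is at most $w^{\eta/2}$. Given a small $\e$, take the largest $t$ with $w^{-(1+\eta/2)t}\ge\e$. Then $\e\le\e_t$ and
\[
T=\Omega_\eta\big(\e^{-2/(1+\eta/2)}\big)=\Omega_\eta(\e^{-2+\eta}).
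\]
The graphs have $16K(2m)^t\ell=2^{O_w(t)}=\e^{-O_\eta(1)}$ vertices.
\end{proof}

\thmkol*
\begin{proof}
Take $K=1$, and let $\mathcal J$ be the interval of length $\alpha$ centered at $-\cos\theta_1$. We have $3\xi<\alpha/2$, and every other possible atom of $\mu_x$ is at distance at least $\alpha$ from this center. So Lemma~\ref{lem:spectrum} and Weyl's inequality show that $\mu(\tilde U(\omega))$ gives $\mathcal J$ mass exactly $\rho\,(1-\mathsf F(\omega))$. By Lemma~\ref{lem:graph},
\[
p_{G(\omega)}\big(\Phi_\ell^{-1}(\mathcal J)\big)=\tfrac12\nu(\mathcal J)+\tfrac\rho2\big(1-\mathsf F(\omega)\big).
\]
The set $\Phi_\ell^{-1}(\mathcal J)$ is a union of at most $\ell$ intervals. An estimate with Kolmogorov error $\e$ therefore gives the left side to within $2\ell\e$, and it determines $\mathsf F(\omega)$ if $\e<\rho/(8\ell)$. By Lemma~\ref{lem:hard}, after a constant number of repetitions to reduce the error to $1/4$, this takes $\Omega(w^t)$ queries.

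For large $t$ we have $\rho/(8\ell)>(\polylog w)^{-t}$. Fix $w$ so that this $\polylog w$ factor is at most $w^{1/a}$, and take the largest $t$ with $w^{-t/a}\ge\e$. The lower bound is then $\Omega_a(\e^{-a})$.
\end{proof}

\begin{thebibliography}{BBCMW01}
\small
\bibitem[AMRR11]{AMRR11} A. Ambainis, L. Magnin, M. Roetteler and J. Roland. Symmetry-assisted adversaries for quantum state generation. \emph{CCC}, 2011.
\bibitem[vA21]{vA21} J. van Apeldoorn. Quantum probability oracles \& multidimensional amplitude estimation. \emph{TQC}, 2021.
\bibitem[BBCMW01]{BBCMW01} R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf. Quantum lower bounds by polynomials. \emph{Journal of the ACM} 48, 2001.
\bibitem[BIVW16]{BIVW16} A. Bogdanov, Y. Ishai, E. Viola and C. Williamson. Bounded indistinguishability and the complexity of recovering secrets. \emph{CRYPTO}, 2016.
\bibitem[BKM22]{BKM22} V. Braverman, A. Krishnan and C. Musco. Sublinear time spectral density estimation. \emph{STOC}, 2022.
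\bibitem[BL06]{BL06} Y. Bilu and N. Linial. Lifts, discrepancy and nearly optimal spectral gap. \emph{Combinatorica} 26, 2006.
\bibitem[CC06]{CC06} H. Chen and R. Cramer. Algebraic geometric secret sharing schemes and secure multi-party computations over small fields. \emph{CRYPTO}, 2006.
\bibitem[Cha84]{Cha84} I. Chavel. \emph{Eigenvalues in Riemannian Geometry}. Academic Press, 1984.
\bibitem[CKSV18]{CKSV18} D. Cohen-Steiner, W. Kong, C. Sohler and G. Valiant. Approximating the spectrum of a graph. \emph{KDD}, 2018.
\bibitem[DN06]{DN06} C. Dawson and M. Nielsen. The Solovay--Kitaev algorithm. \emph{Quantum Information and Computation} 6, 2006.
\bibitem[GH78]{GH78} P. Griffiths and J. Harris. \emph{Principles of Algebraic Geometry}. Wiley, 1978.
\bibitem[Hem72]{Hem72} J. Hempel. Residual finiteness of surface groups. \emph{Proceedings of the AMS} 32, 1972.
\bibitem[JKMSS24]{JKMSS24} Y. Jin, I. Karmarkar, C. Musco, A. Sidford and A. V. Singh. Faster spectral density estimation and sparsification in the nuclear norm. \emph{COLT}, 2024.
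\bibitem[JLSWZ26]{JLSWZ26} Z. Ji, T. Li, C. Shao, X. Wang and Y. Zhang. DQC1-completeness of normalized trace estimation for functions of log-local Hamiltonians. arXiv:2604.01519, 2026.
\bibitem[JMSS23]{JMSS23} Y. Jin, C. Musco, A. Sidford and A. V. Singh. Moments, random walks, and limits for spectrum approximation. \emph{COLT}, 2023. arXiv:2307.00474.
\bibitem[Jor05]{Jor05} S. Jordan. Fast quantum algorithm for numerical gradient estimation. \emph{Physical Review Letters} 95, 2005.
\bibitem[KSV02]{KSV02} A. Kitaev, A. Shen and M. Vyalyi. \emph{Classical and Quantum Computation}. AMS, 2002.
\bibitem[KV17]{KV17} W. Kong and G. Valiant. Spectrum estimation from samples. \emph{Annals of Statistics} 45, 2017.
\bibitem[LLY26]{LLY26} R.-H. Li, M. Liao and Y. Yang. Classical and quantum spectral density estimation under local graph access. arXiv:2608.22769, 2026.
\bibitem[LMRSS11]{LMRSS11} T. Lee, R. Mittal, B. Reichardt, R. \v Spalek and M. Szegedy. Quantum query complexity of state conversion. \emph{FOCS}, 2011.
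\bibitem[LPS86]{LPS86} A. Lubotzky, R. Phillips and P. Sarnak. Hecke operators and distributing points on the sphere I. \emph{Communications on Pure and Applied Mathematics} 39, 1986.
\bibitem[LR13]{LR13} T. Lee and J. Roland. A strong direct product theorem for quantum query complexity. \emph{Computational Complexity} 22, 2013. arXiv:1104.4468.
\bibitem[MMRS25]{MMRS25} C. Musco, C. Musco, L. Rosenblatt and A. V. Singh. Sharper bounds for Chebyshev moment matching, with applications. \emph{COLT}, 2025. arXiv:2408.12385.
\bibitem[MS24]{MS24} A. Montanaro and C. Shao. Quantum and classical query complexities of functions of matrices. \emph{STOC}, 2024.
\bibitem[PWYY26]{PWYY26} P. Peng, Y. Wang, J. Q. Yang and Y. Yang. An exponential lower bound for spectral density estimation on unweighted graphs. \emph{COLT}, 2026. arXiv:2606.28188.
\bibitem[Ral20]{Ral20} P. Rall. Quantum algorithms for estimating physical quantities using block-encodings. arXiv:2004.06832, 2020.
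\end{thebibliography}

\end{document}
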